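\documentclass[12pt,fleqn]{article}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.7cm]{geometry}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem*{rmk}{Remark}
\def\d{\partial}
\def\R{\mathbb R}
\def\A{\mathcal A}
\def\B{\mathcal B}
\def\F{\mathcal F}
\def\J{\mathcal J}
\def\Q{\mathcal Q}
\def\Sc{\mathcal S}
\def\res{\operatorname{res}}

\begin{document}
\title{Obstructions and higher order deformations of non semisimple Poisson pencils of hydrodynamic type}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study deformations to all orders of two-component Poisson pencils of hydrodynamic type whose affinor is a Jordan block. Della Vedova, Lorenzoni and Savoldi classified the second order deformations of the pencils associated with Balinski\v{\i}--Novikov algebras. We determine exactly which of these extend to all orders. In most cases the invariant functional parameter is obstructed at order four. We also classify the infinitesimal deformations of every higher order of a generic pencil. There are none in odd order, while in order $2n\ge4$ they depend on $\lfloor n/3\rfloor+1$ functions of one variable. At least $\lfloor n/3\rfloor-1$ of these functions occur as leading terms of full deformations. Hence, unlike in the semisimple case, deformations can be obstructed and are not determined by any finite order.
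\end{abstract}

\tableofcontents

\section{Introduction}
A Poisson pencil of hydrodynamic type is a pair of compatible Dubrovin--Novikov operators \cite{DN},
\[
\omega_\lambda=\omega_2-\lambda\omega_1,\qquad \omega_\alpha^{ij}=g_\alpha^{ij}\d_x+\Gamma^{ij}_{\alpha;k}u^k_x .
\]
The classification of its dispersive deformations
\begin{equation}\label{def}
\Pi_\lambda=\omega_2-\lambda\omega_1+\epsilon Q_1+\epsilon^2Q_2+\dots
\end{equation}
up to Miura transformations is part of the approach of Dubrovin and Zhang to integrable hierarchies \cite{DZ}. The pencil is semisimple if the affinor $L=g_2g_1^{-1}$ has distinct non constant eigenvalues. In this case two results solve the problem.
\begin{itemize}
\item A deformation is determined by its second order part, which is classified by one function of one variable for each eigenvalue \cite{LZ1,DLZ}.
\item Every second order deformation extends to all orders. This is due to Liu and Zhang for the KdV pencil \cite{LZ3} and to Carlet, Posthuma and Shadrin in general \cite{CPS}.
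\end{itemize}

The non semisimple case was opened by Della Vedova, Lorenzoni and Savoldi \cite{DLS}. They considered the two-component pencils associated with the Balinski\v{\i}--Novikov algebras \cite{BN} of types T3, N3, N4, N5 and N6, the last of which has a parameter $\kappa\ne-1$. They showed that second order deformations depend on two functions $F_1,F_2$, except for N4 and for N6 with $\kappa=-2$, where they depend on four. They also produced full deformations in two ways: as truncated structures (see also \cite{SS}), and by lifting semisimple pencils to the tangent bundle. The lifts led them to suggest that deformations are unobstructed in the non semisimple case too. Carlet, Makris and Shadrin \cite{CMS} have since extended the lift to arbitrary Frobenius algebras. To our knowledge, no obstruction and no classification beyond the second order has been obtained for these pencils.

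We show that both results of the semisimple theory fail. The answers are governed by a function $\sigma$ attached to the pencil, which is constant in the Balinski\v{\i}--Novikov cases.

\medskip\noindent
\emph{The extension problem.} We solve it for all the pencils of \cite{DLS} with a Jordan block, and for every two-component pencil with a Jordan block and non constant eigenvalue for which $\sigma$ avoids the non zero integers (Theorem \ref{thmA}). For the former the result is in Table \ref{tab}. The case N3, which contains the lift of the scalar pencil, turns out to be exceptional.

\begin{table}[h]
\centering\small
\begin{tabular}{lccc}
\hline
Type & $\sigma$ & Parameters & Extends to all orders\\
\hline
N3; N6, $\kappa=-3$ & $\pm\frac12$ & $F_1,F_2$ & always\\
N6, $\kappa\ne0,\pm1,-2,-3$ & $1/(1+\kappa)$ & $F_1,F_2$ & iff $F_2=0$\\
T3, $\eta^{22}\neq0$ & $0$ & $F_1,F_2$ & iff $F_2=0$\\
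N5 & $1$ & $F_1,F_2$ & iff $F_2=0$\\
N4, $\eta^{11}=0$; N6, $\kappa=-2$ & $\pm1$ & $a,b,c,e$ & iff $b=ac=ae=0$\\
\hline
\end{tabular}
\caption{Extension of second order deformations. The functions $a,b,c,e$ are defined in Section \ref{sec:ext}.}\label{tab}
\end{table}

\medskip\noindent
\emph{Higher order deformations.} For a generic pencil we classify the infinitesimal deformations of every order $k\ge3$. New functional parameters appear in each even order, and all but two of them are shown to come from full deformations (Theorem \ref{thmB}). We do not decide whether the remaining two do, so we do not obtain the whole moduli space of full deformations.

\medskip
The proofs reduce the problem to a scalar complex. We use the formalism of \cite{LZ3}, the complex of polynomials in $\lambda$ of \cite{B,LZ3}, and the filtration by the degree in the jet variables of \cite{CPS}. The scalar complex is that of the operator $y\d_x\circ y-\sigma^2y_x\d_x^{-1}\circ y_x$, a Jacobi structure in the sense of \cite{LZ2}, at the double zero of its metric. We compute its cohomology with the first terms of a Cousin resolution \cite{H}.

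\section{Poisson pencils with a Jordan block}
\subsection{Local multivectors}
Let $U=I\times V$ be an open rectangle with coordinates $u,v$. Let $\theta,\phi$ be the odd variables dual to $u,v$. A subscript $k$ on a variable denotes its $k$-th derivative with respect to $\d=\d_x$. Let $\A$ be the algebra of polynomials in $u_k,v_k$ ($k\ge1$) and $\theta_k,\phi_k$ ($k\ge0$) with coefficients in $C^\infty(U)$. Put $\F=\A/\d\A$, with projection $\int$. An upper index $p$ counts odd variables and a lower index $d$ counts derivatives. For $P\in\F^p$ the Schouten bracket is
\[
[P,Q]=\int\big(\delta_\theta P\,\delta_uQ+\delta_\phi P\,\delta_vQ\big)+(-1)^p\int\big(\delta_uP\,\delta_\theta Q+\delta_vP\,\delta_\phi Q\big).
\]
For a bivector $P$ one has $[P,\int f]=\int D_Pf$. Here $D_P$ is the odd derivation commuting with $\d$ that sends $u,v,\theta,\phi$ to $\delta_\theta P,\delta_\phi P,\delta_uP,\delta_vP$, and $D_P^2=0$ if $P$ is Poisson \cite{LZ3}.

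Put $d_\alpha=[\omega_\alpha,\cdot\,]$. The cohomology of $d_1$ vanishes in positive degree $d$ \cite{G,LZ2}, so we lose nothing by leaving $\omega_1$ undeformed. A \emph{deformation of order $N$} is a sum \eqref{def} with $Q_k\in\F^2_{k+1}$ and $[\Pi_\lambda,\Pi_\lambda]=O(\epsilon^{N+1})$. It is \emph{full} if $N=\infty$. The infinitesimal deformations $\omega_\lambda+\epsilon^kQ$ are classified by $BH^2_{k+1}$, where
\[
BH^p_d=H^p_d(\ker d_1,d_2).
\]
The class of the first non zero term of a deformation is a Miura invariant. By a \emph{second order deformation} we mean a cocycle $Q=Q_2$, with $Q_1=0$. For the pencils of \cite{DLS} the term $Q_1$ can always be removed.

\subsection{The pencils and their invariants}
Suppose that $L$ is a $2\times2$ Jordan block with eigenvalue $r$ and $dr\ne0$. The tensor $g_2-rg_1$ has rank one and its image is null for $g_1$. So in suitable flat coordinates
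\[
g_1=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad g_2=\begin{pmatrix}0&r\\r&2w\end{pmatrix},\qquad w\ne0 .
\]
The Dubrovin--Novikov condition $g^{is}\Gamma^{jk}_s=g^{js}\Gamma^{ik}_s$, imposed for all $\lambda$, gives $\Gamma^{12}_2=r_v=0$ and $\Gamma^{12}_1=w_v$. Flatness then means $w_{vv}=0$. Thus
\begin{equation}\label{pencil}
\omega_\lambda=\int\theta\big((r-\lambda)\phi_1+\beta u_1\phi\big)+w\,\phi\phi_1,\qquad w=\beta v+\gamma,
\end{equation}
where $r,\beta,\gamma$ are functions of $u$. We define
\[
\sigma(u)=\beta/r' .
\]
Throughout, $r'$ and $w$ do not vanish on $U$, and $\sigma$ does not change sign.

The pencils of \cite{DLS} take this form in the coordinates $u=u^1$ and $v=(u^2-\eta^{22}u^1/2\eta^{12})/\eta^{12}$. For them $r$ and $\gamma$ are linear, $\beta$ is constant, and $\sigma$ is given in Table \ref{tab}. Moreover $\gamma=0$ for N4 and $\gamma'\ne0$ for N5.

We call a pencil \emph{admissible} if $\sigma$ takes no non zero integer value, or if it is one of the pencils in Table \ref{tab} other than N5. We call it \emph{non resonant} if $2|\sigma|$ takes none of the values $2,3,4,\dots$. Non resonant pencils are admissible.

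Let $A^{ij}(u,v)$ be the coefficient of $\d^3$ in the operator of a second order deformation $Q$. Then
\begin{equation}\label{chi}
\det(g_\lambda+p^2A)=-(r-\lambda)^2+2p^2\chi+O(p^4),\qquad \chi=wA^{11}-(r-\lambda)A^{12}.
\end{equation}
So the invariants $(\lambda_1)^2$ and $\lambda_2$ of \cite{DLS} are $2wA^{11}$ and $A^{12}$. We use the following facts from \cite[Theorems 1, 3 and 5]{DLS}, which hold in the cases with two parameters:
\begin{itemize}
\item[(F)] $A^{11}=0$, and $A^{12}$ vanishes identically if and only if $F_2$ does. If $F_2=0$, then $Q$ is equivalent to a cocycle $\Theta$ such that $\omega_\lambda+\epsilon^2\Theta$ is a Poisson pencil.
\end{itemize}

\subsection{Classification results}
\begin{thm}\label{thmA}
Let $Q$ be a second order deformation of the pencil \eqref{pencil}.
\begin{enumerate}
\item Suppose that the pencil is admissible and that $\sigma^2$ is nowhere equal to $1$. Then $BH^2_3\cong C^\infty(I)^2$ and $A^{11}=0$. The deformation $Q$ extends to a full deformation if and only if it extends to order $4$, and this happens if and only if
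\[
(4\sigma^2-1)\,A^{12}=0 .
\]
\item In the case N5, $Q$ extends to a full deformation if and only if it extends to order $6$, and this happens if and only if $A^{12}=0$.
\item In the cases N4 and N6 with $\kappa=-2$, $BH^2_3\cong C^\infty(I)^4$, with the coordinates $a,b,c,e$ defined in \eqref{abce}. The deformation $Q$ extends to a full deformation if and only if it extends to order $6$, and this happens if and only if
\[
b=0,\qquad ac=0,\qquad ae=0 .
\]
The function $a$ vanishes exactly where $A^{11}$ does. If $a\equiv0$, then $b$ vanishes exactly where $A^{12}$ does.
\end{enumerate}
\end{thm}

Together with (F), this gives Table \ref{tab}.

\begin{thm}\label{thmB}
Let the pencil \eqref{pencil} be non resonant.
\begin{enumerate}
\item $BH^2_{k+1}=0$ for every odd $k\ge3$.
\item For $n\ge2$, $BH^2_{2n+1}$ contains a copy of $C^\infty(I)^{\lfloor n/3\rfloor+1}$. This is the whole space if $\sigma$ takes transcendental values on a dense subset of $I$.
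\item For $n\ge6$, $BH^2_{2n+1}$ contains a copy of $C^\infty(I)^{\lfloor n/3\rfloor-1}$ every element of which is the leading term of a full deformation.
\end{enumerate}
\end{thm}

The condition in part 2 holds if $\sigma$ is constant on no subinterval, and for N6 with $\kappa$ transcendental.

\begin{coro}
For every $N$, a non resonant pencil has non trivial full deformations that are trivial up to order $N$. This applies in particular to T3 and N3.
\end{coro}

\section{Reduction to a scalar problem}
\subsection{Completion along the eigenvalue}
Let $\hat\A$ be the completion of $\A[\lambda]$ with respect to powers of $r(u)-\lambda$, taken in each degree, and let $\hat\F=\hat\A/\d\hat\A$. Define $u_\lambda$ by $r(u_\lambda)=\lambda$. By Taylor's formula, the coefficients of $\hat\A$ are the formal series in $t=u-u_\lambda$ whose coefficients are smooth functions of $(\lambda,v)\in r(I)\times V$. The differential is $D=D_{\omega_\lambda}$, and $\lambda$ is now a parameter.

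\begin{prop}\label{compl}
The natural map $BH^p_d\to H^p_d(\hat\F)$ is bijective for $d\ge4$ and for $(p,d)=(2,3)$.
\end{prop}
\begin{proof}
For $d\ge2$ the inclusion of $\ker d_1$ gives $BH^p_d\cong H^p_d(\F[\lambda])$. This follows from the acyclicity of $d_1$ by lowering the degree in $\lambda$ \cite{B,LZ3}.

Put $\Q=\hat\A/\A[\lambda]$. Multiplication by $r-\lambda$ is bijective on $\Q$, so $g_\lambda$ is invertible there. Filter $\Q$ by the degree in the variables $u_k,v_k$ with $k\ge1$. The derivation $D$ lowers this degree by at most one. Its lowering part sends $(u_k,v_k)$ to $g_\lambda(\theta_{k+1},\phi_{k+1})$. This is a Koszul differential, whose cohomology involves only $\theta,\phi,\theta_1,\phi_1$. Hence $H^p_d(\Q)=0$ for $d\ge3$, and also for $d=2$, $p\le1$.

In a cocycle of $\Q^2_2$, the term in $\theta_1\phi_1$ can be removed by subtracting $D(f\,Du)=f_v\,Dv\,Du$ for a suitable $f$. So $H^2_2(\Q)=0$ as well.

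Since $\d$ is injective in positive degree, for $d\ge3$ there is an exact sequence
\[
H^p_{d-1}(\hat\A)\to H^p_d(\hat\A)\to H^p_d(\hat\F)\to H^{p+1}_d(\hat\A)\to H^{p+1}_{d+1}(\hat\A),
\]
and the same holds for $\A[\lambda]$. The five lemma completes the proof.
\end{proof}

\begin{coro}\label{lift}
Let $k\ge2$ and let $Q$ represent a class in $BH^2_{k+1}$. Suppose that $\hat\Pi=\omega_\lambda+\sum_{l\ge k}\epsilon^l\hat Q_l$, with $\hat Q_l\in\hat\F^2_{l+1}$, is Poisson, and that $\hat Q_k$ is cohomologous to $Q$. Then $Q$ is the leading term of a full deformation.
\end{coro}
\begin{proof}
Suppose that we have a deformation of order $l-1$ which agrees with $\hat\Pi$ modulo $\epsilon^l$, after a Miura transformation of $\hat\Pi$. This holds for $l=k+1$. The obstruction to the next step lies in $BH^3_{l+2}$ and vanishes in $H^3_{l+2}(\hat\F)$, so it vanishes. Choose a solution $Q_l$. Then $\hat Q_l-Q_l$ is a cocycle. By Proposition \ref{compl} we can make it zero by adding to $Q_l$ a cocycle of $\ker d_1$ and applying some $\exp(\epsilon^l\operatorname{ad}X)$ to $\hat\Pi$.
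\end{proof}

\subsection{The model bivector}
Consider, in coordinates $(y,v)$, the bivector
\begin{equation}\label{model}
P=\int\theta(y\phi_1+\sigma y_1\phi)+w\,\phi\phi_1,\qquad w=\sigma v+w_0\ne0,
\end{equation}
where $\sigma$ and $w_0$ are constants and $v$ runs over an interval. We call $\mu=\deg_y-\deg_\theta$ the \emph{weight}; derivatives are counted, and $v,\phi$ have weight zero. The weight is additive under the Schouten bracket, $P$ has weight zero, and $p$-vectors have weight at least $-p$. We write $Q^{(\mu)}$ for the component of weight $\mu$.

\begin{lem}\label{normal}
For an admissible pencil there is a formal change of coordinates, smooth in $\lambda$, that takes $\omega_\lambda$ to \eqref{model} with $\sigma=\sigma(u_\lambda)$. For any pencil \eqref{pencil}, a linear change of $(t,v)$ takes $\omega_\lambda$ to $P+P_+$, where $P_+$ has positive weights.
\end{lem}
\begin{proof}
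Take $y(t)$ and $h(t)v+\ell(t)$ as new coordinates, with $y=t+O(t^2)$, $h(0)=1/r'(u_\lambda)$ and $\ell(0)=0$. Substitution in \eqref{pencil} gives \eqref{model} provided that, with $\sigma=\sigma(u_\lambda)$,
\[
(r-\lambda)h'+\beta h=\sigma,\qquad (r-\lambda)h\,y'=y,\qquad (r-\lambda)h\,\ell'-\sigma\ell+\gamma h^2=w_0 .
\]
In the three equations, the $k$-th Taylor coefficient of the unknown is multiplied by $(k+\sigma)r'(u_\lambda)$, $k-1$ and $k-\sigma$ respectively. So they can be solved if $\sigma$ is not a non zero integer.

In the cases of Table \ref{tab}, take $h$ constant, $y=t$ and $\ell$ linear. The only remaining condition is $(1-\sigma)\ell'+\gamma'h^2=0$, which is solvable except for N5. For the last statement take $y=t$, $h=h(0)$ and $\ell=0$.
\end{proof}

Fix a point $v_0$, and let $\psi(v)$ solve $\psi'=-\psi/2w$ with $\psi(v_0)=1$. The change of coordinates
\begin{equation}\label{refl}
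(y,v)\mapsto(\psi^2y,-v)
\end{equation}
preserves the form $g^{11}=0$, $g^{12}=y$, $g^{22}=2w$ of the metric and changes the sign of $\d w/\d v$. Since the metric determines the bivector, \eqref{refl} takes the model with parameter $\sigma$ to the model with parameter $-\sigma$.

\subsection{Elimination of the second variable}
From now on $\hat\A$, $\hat\F$ and $D$ refer to \eqref{model}. We work in each weight separately and at a fixed $\lambda$. All the constructions of this subsection are smooth in $\lambda$. With $J=y\theta_1+(1-\sigma)y_1\theta$ we have
\begin{align*}
Dy&=y\phi_1+\sigma y_1\phi,& D\theta&=\sigma\phi\theta_1+(\sigma-1)\phi_1\theta,\\
Dv&=J+2w\phi_1+\sigma v_1\phi,& D\phi&=\sigma\phi\phi_1 .
\end{align*}
Put $\varrho=(w/w(v_0))^{1/2}$, $\tau=-1/(2w(v_0))$, $\nabla=\varrho^{-1}\d$ and
\[
Y_k=\nabla^k(\psi y),\qquad \Theta_k=\nabla^k\Big(\frac{\tau\theta}{\psi\varrho}\Big),\qquad \Phi=\varrho\phi,\qquad \J=Y\Theta_1+(1-\sigma)Y_1\Theta .
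\]
Substitution gives $\J=-J/2w$ and
\begin{equation}\label{Dinv}
\begin{aligned}
DY&=Y\J+\sigma\Phi Y_1,& D\Theta&=(\sigma-1)\J\Theta+\sigma\Phi\Theta_1,\\
D\Phi&=\sigma\Phi\J,& D\varrho&=\sigma\varrho(\nabla\Phi-\J).
\end{aligned}
\end{equation}
Let $\B$ be the algebra generated over $\R$ by the $Y_k$ and $\Theta_k$. By \eqref{Dinv} and induction on $k$, on $\B$ we have $D=D_0+\sigma\Phi\nabla$. Here $D_0$ is the derivation of $\B$ defined by
\[
D_0Y=Y\J,\qquad D_0\Theta=(\sigma-1)\J\Theta,\qquad D_0\nabla=\nabla K_0,\quad K_0:=D_0+\sigma\J\nabla\nabla^{-1}\ \text{formally},
\]
that is, by the first two formulas and the recursion
\[
D_0\nabla f=\nabla D_0f+\sigma\J\,\nabla f .
\]
Put $K=D_0-\sigma\J$, so that $K\nabla=\nabla D_0$. The \emph{scalar complex} is $\Sc=\B/\nabla\B$ with differential $K$. We equip it with the Schouten bracket in the single variable $Y$.

\begin{prop}\label{red}
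The map $\iota:\Sc\to\hat\F$, $\int f\mapsto\int\varrho f$, is a map of complexes, and $[\iota F,\iota G]=\tau\,\iota[F,G]$. For $d\ge3$ there is an exact sequence, preserving the weight,
\begin{equation}\label{les}
H^{p-2}_{d-1}(\Sc)\to H^p_d(\Sc)\xrightarrow{\ \iota\ }H^p_d(\hat\F)\xrightarrow{\ \pi\ }H^{p-1}_d(\Sc).
\end{equation}
\end{prop}
\begin{proof}
By \eqref{Dinv}, $D(\varrho f)=\d(\sigma\Phi f)+\varrho Kf$. Moreover $\iota F$ does not contain $\phi$, and $\delta_y\iota F=\psi\varrho\,\delta_YF$, $\delta_\theta\iota F=\tau\psi^{-1}\delta_\Theta F$. This proves the first two statements.

Since $w\ne0$, we can use $Y_k,\Theta_k,\Phi,v_k,Dv_k$ ($k\ge0$) as coordinates. Then $\hat\A$ is the tensor product of the subcomplex $C=\B\oplus\Phi\B$ with the de Rham complex of the jets of $v$. Let $\res:\hat\A\to C$ set $v=v_0$, $v_{k+1}=0$ and $Dv_k=0$. By the Poincar\'e lemma its kernel $\mathcal I$ is acyclic. The derivation $\d$ is injective on $\mathcal I$, so $\mathcal I/\d\mathcal I$ is acyclic too.

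The derivation induced by $\d$ on $C$ acts as $\nabla$ on $\B$ and sends $\Phi$ to $\J$. It is injective in positive degree. Hence in degrees $d\ge2$ the sequences
\[
0\to\mathcal I/\d\mathcal I\to\hat\F\xrightarrow{\res}C/\d C\to0,\qquad 0\to\Sc\to C/\d C\to\Sc\to0
\]
are exact. The last map is $\int(f+\Phi g)\mapsto\int g$, and it anticommutes with the differentials. Since $\res\circ\iota$ is the inclusion of $\Sc$, we obtain \eqref{les}.
\end{proof}

The proof also shows that two cocycles of degree $d\ge3$ with the same image under $\res$ are cohomologous. Note that $\res\phi_1=\J$. Inside $\B$ and $\Sc$ we shall write $y,\theta,J,\d$ for $Y,\Theta,\J,\nabla$.

For given $p$, $d$ and $\mu$ the space $\Sc$ is finite dimensional. To restore the dependence on $\lambda$ we use an elementary fact.
\begin{itemize}
\item[(R)] Let a complex of finite dimensional spaces depend smoothly on $\lambda$. If $\dim H^p$ is constant, then the two adjacent differentials have constant rank, and the $p$-th cohomology of the complex of smooth families is $C^\infty(I)^{\dim H^p}$. If $\dim H^{p-1}$ is constant and $H^p=0$ for a dense set of $\lambda$, then the $p$-th cohomology of the complex of smooth families is zero.
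\end{itemize}
Indeed, ranks are lower semicontinuous. In the second case the coboundaries form a subbundle, and a section that lies in it on a dense set lies in it everywhere.

\section{Higher order deformations}\label{sec:high}
\subsection{A resolution of the scalar complex}
Let $\zeta$ be an odd variable of degree $d=0$ and weight $0$, with $\d\zeta=\sigma J$. On $M_0=\B\oplus\zeta\B$ consider the derivation
\[
D(f+\zeta g)=D_0f+\zeta(\d f-Kg).
\]
For $\sigma\ne0$ this is the complex $C$ with $\zeta=\sigma\Phi$. By continuity, $D^2=0$ and $D\d=\d D$ for every $\sigma$. Since $\d$ is injective on $\B$ in positive degree, the map $f+\zeta g\mapsto\int g$ gives
\begin{equation}\label{cone}
H^{p+1}_d(M_0)\cong H^p_d(\Sc),\qquad d\ge1 .
\end{equation}
Define inductively
\[
E^n=M_n[y_n^{-1}],\qquad M_{n+1}=E^n/M_n .
\]
Thus $M_n$ is spanned by the monomials in which each of $y_0,\dots,y_{n-1}$ has a negative exponent and the other exponents are non negative. In $E^n$ the exponent of $y_n$ is arbitrary. The derivations $D$ and $\d$ act on all these spaces.

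\begin{lem}\label{strata}
\begin{enumerate}
\item For every $\sigma$, $H^p_d(E^0)=0$ if $d\ge2$, and $H^0(M_n)=0$ if $n\ge1$.
\item If $\sigma$ is non resonant, $H^p_d(E^1)=0$ unless $(p,d)=(1,1)$ or $(2,2)$.
\item If $\sigma$ is non resonant, $H(E^2)$ has a basis of classes with leading terms $\zeta\,y_0^{-i-1}y_1^{-1}y_2^{\,n}$, where $i\ge0$ and $n\in\mathbb Z$. Such a class has $p=1$, $d=2n-1$ and $\mu=n-i-2$.
\end{enumerate}
\end{lem}
\begin{proof}
Filter $E^n$ by the total degree in the variables $y_k$ with $k\ne n$. In a monomial, each factor $y_k^{\pm1}$ with $k\neq n$ contributes $|k-n|>0$ to $d-n\deg_y$, and $\theta_k$ contributes $k$. So the filtration is finite for given $p,d,\mu$.

The derivation $D$ lowers this degree by at most one. To find its lowering part we evaluate $Dy=yJ+\zeta y_1$ on $y=x^n$. For $\theta=x^j$ and $\zeta(0)=0$, integrating $\zeta_x=\sigma J$ gives
\[
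Dy=\frac{(n+j)^2-n^2\sigma^2}{n+j}\,x^{2n+j-1}\qquad(n+j>0).
\]
So for $n\le2$ the lowering part is
\[
\zeta y_n\frac{\d}{\d y_{n-1}}+y_n^2\sum_{j\ge2-n}c_{n,j}\,\theta_j\frac{\d}{\d y_{2n+j-1}},
\]
where $c_{n,j}$ is a positive multiple of $(n+j)^2-n^2\sigma^2$, and the first term is absent for $n=0$. Under our hypotheses no $c_{n,j}$ vanishes, so the sum is a Koszul differential. For $n\ge1$ the first term has cohomology $\zeta/y_{n-1}$ in the variables $\zeta,y_{n-1}$.

For $n=0$ only $y_0^{\pm1},\zeta,\theta_0,\theta_1$ survive, so $d\le1$. For $n=2$ we get the stated monomials. They all have $p=1$, so there are no further differentials. For $n=1$ we get $\zeta y_1^k/y_0$ and $\zeta\theta y_1^{k+1}/y_0$ with $k\in\mathbb Z$. From $D_0y_1=(1+\sigma)y_1J+y\,\d J$ we find in $E^1$
\[
D(\zeta y_1^k/y_0)=(1-k)(1-\sigma^2)\,\zeta\theta y_1^{k+1}/y_0 ,
\]
so only $k=1$ survives.

Finally, $\d$ is injective on $M_n$ for $n\ge1$, because its lowering part $y_n\,\d/\d y_{n-1}$ is. Hence $H^0(M_n)=0$.
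\end{proof}

\begin{prop}\label{scalar}
For every $\sigma$, $H^0_d(\Sc)=0$ if $d\ge2$. For non resonant $\sigma$ the following hold.
\begin{enumerate}
\item $H^1_d(\Sc)=0$ for $d\ge3$.
\item For $d\ge4$, the part of weight $\mu$ of $H^2_d(\Sc)$ is zero unless $d=2n+1$ and $\mu=n-i-2$ with $i\ge0$. In that case it has dimension one if $3i\le n$. It is zero if $3i>n$ and $\sigma$ is transcendental.
\item For $d\ge3$, the part of weight $\mu$ of $H^3_d(\Sc)$ is zero if $d<3\mu+9$.
\end{enumerate}
\end{prop}
\begin{proof}
We use \eqref{cone}, Lemma \ref{strata} and the long exact sequences of $0\to M_n\to E^n\to M_{n+1}\to0$. For $d\ge2$, $H^0_d(\Sc)$ is a quotient of $H^0(M_1)=0$. For $d\ge3$ we have $H^p_d(\Sc)\cong H^p_{d-1}(M_1)$.

Since $H^0(M_2)=0$, the space $H^1_{d-1}(M_1)$ embeds in $H^1_{d-1}(E^1)=0$. This proves 1.

For $d\ge4$ we get
\begin{equation}\label{ker}
H^2_d(\Sc)\cong H^1_{d-2}(M_2)\cong\ker\big(H^1_{d-2}(E^2)\to H^1_{d-2}(M_3)\big).
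\end{equation}
Every monomial of $M_3$ contains $y_0^{-1}y_1^{-1}y_2^{-1}$, so it satisfies
\begin{equation}\label{six}
d-3\mu\ \ge\ d-3\deg_y\ \ge\ 6 .
\end{equation}
The class $(n,i)$ of $E^2$ has $d-3\mu=5+3i-n$. So it lies in the kernel \eqref{ker} if $3i\le n$. In Appendix \ref{appB} we show that it does not if $3i>n$ and $\sigma$ is transcendental. This proves 2.

Since $H^3(E^1)=H^2(E^2)=0$, the space $H^3_d(\Sc)$ is a quotient of $H^1_{d-3}(M_3)$. So 3 follows from \eqref{six}.
\end{proof}

\subsection{Proof of Theorem \ref{thmB}}
Let $d\ge4$. By Proposition \ref{compl}, Lemma \ref{normal}, \eqref{les} and (R), $BH^2_d$ is the second cohomology of the complex of smooth families in $\Sc$, taken weight by weight. Parts 1 and 2 follow from Proposition \ref{scalar} and (R), because there are $\lfloor n/3\rfloor+1$ integers $i$ with $0\le3i\le n$.

For part 3 take $Q_{2n}$ to be a combination, with coefficients in $C^\infty(I)$, of cocycles representing the classes $(n,i)$ with $3i\le n-6$. There are $\lfloor n/3\rfloor-1$ such classes, and their weights satisfy $3\mu\ge2n$. We solve
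\[
KQ_k=-\frac\tau2\sum_{j+l=k}[Q_j,Q_l],\qquad k>2n,
\]
recursively in $\Sc$, with all weights of $Q_k$ satisfying $3\mu\ge k$. By induction the right hand side is a cocycle of degree $d=k+2$ whose weights satisfy $3\mu\ge k$. So $d<3\mu+9$. By Proposition \ref{scalar} and (R) there is a solution with the same weights, smooth in $\lambda$. Then $P+\sum\epsilon^k\iota Q_k$ is Poisson, and Corollary \ref{lift} applies. \qed

\begin{rmk}
Dimensions of cohomology are upper semicontinuous in $\sigma$, and $\iota$ is injective on $H^2_d$ for every $\sigma$ and $d\geq3$. So the lower bound in part 2 holds for all the pencils of Table \ref{tab} other than N5, resonant or not.

Equality can fail at special values of $\sigma$. For $\sigma=0$ the operator $y\d^{2n+1}\circ y$ is a cocycle of weight $0$, because both it and $y\d\circ y$ are constant in the coordinate $\log y$. Applied to $1$ it gives $yy_{2n+1}$. The only coboundaries of this degree and weight are the multiples of $K\int y_{2n}\theta$. Applied to $1$ they give multiples of $y_1y_{2n}+yy_{2n+1}-\d^{2n}(yy_1)$, which does not contain $yy_{2n+1}$. So T3 has extra classes for $n\ge4$.
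\end{rmk}

\section{Obstructions and truncated structures}\label{sec:ext}
\subsection{Second order deformations}
Put $\alpha_1=2(1-\sigma^2)$, $\alpha_2=-(1+2\sigma^2)$ and
\[
B=\int y(\alpha_1\theta\theta_3+\alpha_2\theta_1\theta_2),\qquad X=\int(yy_3-y_1y_2)\theta .
\]
The next lemma is proved in Appendix \ref{appA}.

\begin{lem}\label{three}
The space $H^2_3(\Sc)$ vanishes in weights $\mu\ge1$. In weight $-2$ it is spanned by $\int\theta\theta_3$ if $\sigma^2=1$, and is zero otherwise. In weights $-1$ and $0$ it has dimension one, and is spanned by $B$ and, if $\sigma\ne1$, by $\int J\,\d J$. Moreover $H^1_2(\Sc)=0$. The space $H^1_3(\Sc)$ is spanned by $X\neq0$ if $\sigma^2=1$, and is zero otherwise.
\end{lem}

Consider the following bivectors of the model, of weights $-2,-1,0,1$:
\[
Q_a=\iota\int\theta\theta_3,\qquad Q_b=\iota B,\qquad Q_c=\int\phi_1\phi_2,\qquad Q_e=\int y\phi\phi_3 .
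\]
We have $D(\phi_1\phi_2)=\sigma\,\d(\phi\phi_1\phi_2)$ and $\res Q_c=\int J\,\d J$. For $\sigma=-1$ we have $D(y\phi\phi_3)=0$ and $\pi Q_e=\int y\,\d^2J=-X$.

Using \eqref{refl}, we arrange that $\sigma\ge0$ in part 1 of Theorem \ref{thmA}, and that $\sigma=-1$ in part 3. By Proposition \ref{compl}, \eqref{les}, Lemma \ref{three} and (R), the class of a second order deformation is then uniquely represented by
\begin{equation}\label{abce}
aQ_a+bQ_b+cQ_c+eQ_e .
\end{equation}
In part 3 the coefficients are four arbitrary smooth functions of $\lambda\in r(I)$. In part 1, $a=e=0$ and $b,c$ are arbitrary. This proves the statements about $BH^2_3$.

We now compare $a,b$ with the function $\chi$ of \eqref{chi}. A change of coordinates multiplies $\chi$ by an invertible function. A coboundary adds a matrix $Mg_\lambda+g_\lambda M^T$ to $A$, so it changes $\chi$ by a multiple of $y^2$. Bivectors of non negative weight also contribute multiples of $y^2$. The contribution of $Q_a$ is invertible, and that of $Q_b$ is $y$ times an invertible function, because $\alpha_1-\alpha_2=3$. Hence $a$ vanishes exactly where $A^{11}$ does. If $a\equiv0$, then $b$ vanishes exactly where $A^{12}$ does.

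\subsection{The obstructions}
In $\Sc$ there are no vector fields of negative weight and positive degree. So \eqref{les} shows that, for $d\ge3$ and in negative weights, $\iota$ is bijective on $H^2_d$ and injective on $H^3_{d+1}$. In weight $-2$ there are no coboundaries among bivectors, and $\Sc^2_d$ is spanned by $\int\theta\theta_d$, which is zero for even $d$.

Write $\langle ijk\rangle=\int y\,\theta_i\theta_j\theta_k$. For $i<j<k$ these are linearly independent. In Appendix \ref{appA} we compute
\begin{align}
K\int\theta\theta_5&=2(1-\sigma^2)\langle015\rangle+2\sigma^2\langle123\rangle,\label{K5}\\
\tfrac12[B,B]&=-3\alpha_1^2\langle015\rangle-3\alpha_1(\alpha_1+\alpha_2)\langle024\rangle-\alpha_2(\alpha_1+2\alpha_2)\langle123\rangle,\label{BB}
\end{align}
and, for $\sigma^2=1$,
\begin{equation}\label{nz}
\Big[\int\theta\theta_3,B\Big]\ne0,\qquad\Big[\int\theta\theta_5,B\Big]\ne0,\qquad\Big[\int\theta\theta_3,X\Big]\ne0 .
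\end{equation}
For $\sigma=-1$ we also have
\begin{equation}\label{ac}
\Big[\int\theta\theta_3,\int J\,\d J\Big]=-32\langle015\rangle-32\langle024\rangle-4\langle123\rangle .
\end{equation}

\begin{prop}\label{obs}
Fix $\lambda$, and let $P+P_++\epsilon^2Q_2+\dots+\epsilon^NQ_N$ be Poisson modulo $\epsilon^{N+1}$, where $P_+$ has positive weights. Suppose that $Q_2^{(-2)}=0$ and that $Q_2^{(-1)}$ is cohomologous to $bQ_b$ with $b\ne0$. If $N\ge4$, then $\sigma^2\in\{\frac14,1\}$. If $N\ge6$, then $\sigma^2=\frac14$.
\end{prop}
\begin{proof}
After a Miura transformation we may assume $Q_2^{(-1)}=bQ_b$. The terms containing $P_+$ have weight at least $-1$, so they do not enter the equations below.

At order $\epsilon^3$ and weight $-2$ we get $DQ_3^{(-2)}=0$. This cocycle has degree $4$, so it is zero. At order $\epsilon^4$ and weight $-2$ we get
\[
DQ_4^{(-2)}+\tfrac12\tau b^2\,\iota[B,B]=0 .
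\]
Hence $qK\int\theta\theta_5+\frac12\tau b^2[B,B]=0$ for some number $q$. By \eqref{K5} and \eqref{BB}, the coefficient of $\langle024\rangle$ gives
\[
\alpha_1(\alpha_1+\alpha_2)=2(1-\sigma^2)(1-4\sigma^2)=0 .
\]

Suppose now that $\sigma^2=1$. The coefficient of $\langle123\rangle$ gives $q=9\tau b^2\ne0$. By \eqref{K5} there is no non zero cocycle of degree $5$ and weight $-2$, so $Q_4^{(-2)}=q\,\iota\int\theta\theta_5$. At order $\epsilon^6$ and weight $-3$ the only term left is $[Q_2^{(-1)},Q_4^{(-2)}]$. It is non zero by \eqref{nz}, so $N<6$.
\end{proof}

\subsection{Proof of Theorem \ref{thmA}}
\emph{Part 1.} Here $a=0$. If $Q$ extends to order $4$, Proposition \ref{obs} gives $(4\sigma^2-1)b=0$, that is, $(4\sigma^2-1)A^{12}=0$.

Conversely, suppose that $b\ne0$ only where $\sigma=\frac12$. For $\sigma=\frac12$ we have
\[
D(\theta\phi_3)=-\tfrac12\d(\theta\phi\phi_3),\qquad \res\int\theta\phi_3=\tau^{-1}\int\theta\,\d^2J=\frac{B}{3\tau}.
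\]
So the class of $Q$ is represented by $\hat Q=\int(3\tau b\,\theta\phi_3+c\,\phi_1\phi_2)$. For each $\lambda$ this bivector has constant coefficients, so $[\hat Q,\hat Q]=0$. The truncated structure $P+\epsilon^2\hat Q$ is therefore Poisson, and Corollary \ref{lift} applies.

\medskip\noindent
\emph{Part 2.} Write $\omega_\lambda=P+P_+$ as in Lemma \ref{normal}. The cocycle $Q^{(-2)}$ is a multiple of $Q_a$, and it vanishes because $A^{11}=0$ by (F). Then $Q^{(-1)}$ is $D$-closed, so it is cohomologous to some $bQ_b$. As above, $b\ne0$ wherever $A^{12}\ne0$. Since $\sigma=1$, Proposition \ref{obs} shows that an extension to order $6$ forces $A^{12}=0$. The converse is contained in (F).

\medskip\noindent
\emph{Part 3.} Let $\hat Q$ be the bivector \eqref{abce}. Suppose that $Q$ extends to order $6$, and fix $\lambda$. If $a=0$, then $b=0$ by Proposition \ref{obs}.

Let $a\ne0$. The equation at order $\epsilon^4$ says that $[\hat Q,\hat Q]$ is exact. Its component of weight $-3$ is $2ab[Q_a,Q_b]$, and there are no coboundaries of this weight. So $b=0$ by \eqref{nz}. The component of weight $-2$ is then $2ac[Q_a,Q_c]$. By \eqref{K5} and \eqref{ac}, $[Q_a,Q_c]$ is not exact, so $c=0$.

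The component of weight $-1$ is $2ae[Q_a,Q_e]$. Consider the operator $\d/\d\phi=[\int v,\cdot\,]$. It is a derivation of the bracket. It anticommutes with $D$ on $\hat\F$, because its anticommutator with $D$ on $\hat\A$ is $\sigma\d$. It kills $Q_a$ and sends $Q_e$ to $\int y\phi_3$, which is cohomologous to $-\iota X$. So it sends the class of $[Q_a,Q_e]$ to a non zero multiple of the class of $\iota[\int\theta\theta_3,X]$. This class is non zero by \eqref{nz}, since $\Sc^2$ contains no coboundaries of weight $-1$ and degree $6$. Hence $e=0$.

Conversely, let $b=ac=ae=0$. The bivector $Q_a$ contains neither $y$ nor $\phi$, so $[Q_a,Q_a]=0$. The bivectors $Q_c$ and $Q_e$ contain only $y$ and $\phi$, so their mutual brackets vanish. The mixed terms are multiplied by $ac$ or $ae$. Thus $P+\epsilon^2\hat Q$ is Poisson, and Corollary \ref{lift} applies. \qed

\appendix
\section{Appendix: Computations in the scalar complex}\label{appA}
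Put $\xi=\zeta-\sigma y\theta$. Then
\begin{equation}\label{xi}
Dy=y\,\d(y\theta)+\xi y_1,\qquad D\theta=y\theta\theta_1+\xi\theta_1,\qquad \d\xi=-\sigma^2y_1\theta .
\end{equation}
For $F\in\Sc$ of positive degree define $T$ by $\d T=y_1\delta_yF+\theta_1\delta_\theta F$. Integrating the terms with $\xi$ by parts, we get
\begin{equation}\label{K}
KF=\int\big(y\,\d(y\theta)\,\delta_yF+y\theta\theta_1\,\delta_\theta F+\sigma^2y_1\theta\,T\big).
\end{equation}
This formula remains valid when $y$ is inverted.

\subsection{Proof of Lemma \ref{three}}
\emph{Vector fields.} By \eqref{cone} for $E^0$ and Lemma \ref{strata}, a closed vector field of degree $d\ge2$ is $KF$ for some functional $F$ with Laurent polynomial coefficients in $y$. If $d=2$, then $F=\int f(y)y_1$ and $KF=0$. If $d=3$, then $F$ is a combination of the $\int y^ky_1^2$. For these $T=-y^ky_1^2$, and
\[
K\int y^ky_1^2=\int\big(2y^{k+2}y_3+(4k+2)y^{k+1}y_1y_2+(k^2-\sigma^2)y^ky_1^3\big)\theta .
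\]
For $k\ge0$ this is exact in $\Sc$. For $k<0$ it is polynomial only if $k=-1$ and $\sigma^2=1$. It then equals $2X$, which is not exact in $\Sc$ because $\Sc^0_2$ is zero in weight $1$.

\medskip\noindent
\emph{Bivectors.} In weight $\mu=m-2$ the dimensions are
\[
\begin{array}{c|cccc}
&m=0&m=1&m=2&m\ge3\\\hline
\Sc^1_2&0&0&1&2\\
\Sc^2_3&1&2&3&3
\end{array}
\]
and $\Sc^3_4$ is spanned by $W_m=\int y^my_1\theta\theta_1\theta_2$. We have just seen that $K$ is injective on $\Sc^1_2$. Formula \eqref{K} gives
\[
\begin{array}{c|c|c}
F&T&KF\\\hline
\int\theta\theta_3&2\theta_1\theta_2&-2(1-\sigma^2)W_0\\
\int y\theta\theta_3&2y\theta_1\theta_2+y_1\theta\theta_2-y_2\theta\theta_1&(1+2\sigma^2)W_1\\
\int y\theta_1\theta_2&-2y\theta_1\theta_2&2(1-\sigma^2)W_1\\
\int y^{m-2}y_1^2\theta\theta_1&\text{a multiple of }\theta\theta_1&2W_m
\end{array}
\]
This yields the stated dimensions and the cocycle $B$. Finally,
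\begin{align*}
K\int y_2\theta&=\int\big(y^2\theta_1\theta_2+(\sigma^2-1)y_1^2\theta\theta_1\big),\\
\int J\,\d J&=\int\big(y^2\theta_1\theta_2-2(1-\sigma)yy_2\theta\theta_1+(1-\sigma)^2y_1^2\theta\theta_1\big).
\end{align*}
The three monomials are independent in $\Sc$. So the cocycle $\int J\,\d J=\res Q_c$ is not exact if $\sigma\ne1$. \qed

\subsection{The brackets}
For $F=\int\theta\theta_5$ we have $\delta_\theta F=2\theta_5$ and $T=2(\theta_1\theta_4-\theta_2\theta_3)$. Substituting in \eqref{K} gives \eqref{K5}.

Put $G=\delta_yB=\alpha_1\theta\theta_3+\alpha_2\theta_1\theta_2$. Then
\[
\tfrac12[B,B]=\int y\big(\alpha_1(G\theta_3-\d^3G\,\theta)+\alpha_2(\d G\,\theta_2-\d^2G\,\theta_1)\big),
\]
where
\begin{align*}
\d G&=\alpha_1\theta\theta_4+(\alpha_1+\alpha_2)\theta_1\theta_3,\\
\d^2G&=\alpha_1\theta\theta_5+(2\alpha_1+\alpha_2)\theta_1\theta_4+(\alpha_1+\alpha_2)\theta_2\theta_3,\\
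\d^3G&=\alpha_1\theta\theta_6+(3\alpha_1+\alpha_2)\theta_1\theta_5+(3\alpha_1+2\alpha_2)\theta_2\theta_4 .
\end{align*}
This gives \eqref{BB}.

For odd $k$ we have $[\int\theta\theta_k,F]=2\int\theta_k\,\delta_yF$. If $\sigma^2=1$, then $B=-3\int y\theta_1\theta_2$, and the first two brackets in \eqref{nz} are $-6\int\theta_1\theta_2\theta_k$ with $k=3,5$. They are non zero, because $\theta_1\theta_{k+2}$ has coefficient $-2$ in $\delta_\theta\int\theta_1\theta_2\theta_k$. Next, $\delta_yX=-y\theta_3-4y_1\theta_2-4y_2\theta_1$, so
\[
\Big[\int\theta\theta_3,X\Big]=8\int y(\theta_1\theta_5+\theta_2\theta_4)\ne0 .
\]
For $\sigma=-1$,
\[
\delta_y\int J\,\d J=-2y\theta_1\theta_2-4y\theta\theta_3-16y_1\theta\theta_2-16y_2\theta\theta_1,
\]
and integration by parts gives \eqref{ac}.

\section{Appendix: The classes that do not survive}\label{appB}
Let $n\ge2$ and $3i>n$, and let $\sigma$ be transcendental. We construct a cocycle of $E^2$ with $p=1$, $d=2n-1$ and $\mu=n-i-2$ whose image in $H^1(M_3)$ is not zero. The corresponding part of $H^1(E^2)$ has dimension one, so this completes the proof of Proposition \ref{scalar}.

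\medskip\noindent
\emph{Two invariants.} Regard the $y_k$ as the derivatives at $x=0$ of a function $y(x)$, with $y_0,y_1$ small and $y_2\ne0$. Let $x_c$ be the nearby critical point, and put $y_c=y(x_c)$ and $y''_c=y''(x_c)$. Define $z=x-x_c+\dots$ by $y=y_c+\frac12y_c''z^2$, and write $dx/dz=\sum\nu_kz^k$. Put
\[
S_s=\sum_{k\ge0}\frac{(\frac12)_k}{(s+\frac32)_k}\,\nu_{2k}\Big(\frac{-2y_c}{y''_c}\Big)^k,\qquad Z_s=y_c^{s+1/2}|y''_c|^{-1/2}S_s,
\]
where $(\cdot)_k$ is the rising factorial. The sum $S_s$ is a power series in $y_0,y_1$ with coefficients in $\R[y_2^{\pm1},y_3,\dots]$. It has constant term $1$, degree $0$ and weight $0$.

By Euler's beta integral, for $y_c>0>y_c''$ the function $Z_s$ is a constant multiple of $\int y^s\,dx$, taken between the two zeros of $y$ near $x_c$. If $s^2=\sigma^2$, then \eqref{xi} gives
\[
s\,y^{s-1}Dy=\d\big(y^s(sy\theta+\xi)\big).
\]
So $D\log Z_s=0$ for $s>1$. In the variable $\xi$ the coefficients of this identity are rational functions of $s$. It therefore holds for $s=\pm\sigma$.

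\medskip\noindent
\emph{The cocycle.} Put $e_\pm=1-n\pm(n-i-2)/(2\sigma)$ and
\[
G=(y''_c)^{n-1}\,y_c^{-i-1}\,S_\sigma^{e_+}S_{-\sigma}^{e_-}=\pm Z_\sigma^{e_+}Z_{-\sigma}^{e_-}.
\]
Then $DG=0$, so $G\,Dy_1/y_1$ is closed. Expand it as a Laurent series in $y_1$ whose coefficients are Laurent series in $y_0$. Discard all monomials in which $y_0$ or $y_1$ has a non negative exponent. This operation commutes with $D$, so it produces a cocycle of $E^2$ of the required degree and weight. The coefficient $h$ of $\zeta$ in this cocycle is the polar part in $y_0$ of $G|_{y_1=0}\,y_2/y_1$. If the cocycle is trivial in $H^1(M_3)$, then $h\in M_2+\d E^2$.

\medskip\noindent
\emph{A residue test.} For $f\in E^2$ with $p=0$, let $f_{-1}$ be the coefficient of $y_0^{-1}$. Substitute $y_k=q^{(k-1)}(x)$ for $k\ge1$, where $q=(x^2-t^2)(1+x)$ and $t$ is small, and put
\[
\mathcal R(f)=\operatorname{Res}_{x=t}f_{-1}\,dx+\operatorname{Res}_{x=-t}f_{-1}\,dx .
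\]
Taking the coefficient of $y_0^{-1}$ commutes with $\d$, so $\mathcal R$ vanishes on $\d E^2$. If $f\in M_2$, then $\mathcal R(f)$ is given by an integral over the circle $|x|=\frac12$, so it is regular at $t=0$. It remains to show that $\mathcal R(h)$ has a pole at $t=0$.

We have $\mathcal R(h)=g(t)+g(-t)$. Here $g(t)$ is the coefficient of $y_0^i$ in $y_2^{n-1}S_\sigma^{e_+}S_{-\sigma}^{e_-}|_{y_1=0}$, evaluated at $x=t$, where
\[
y_2=2t(1+t),\qquad y_3=2+6t,\qquad y_4=6 .
\]
The Laurent coefficients of $\mathcal R(h)$ in $t$ lie in $\mathbb Q(\sigma)$. Since $\sigma$ is transcendental, it is enough to show that one of the polar coefficients is a non zero rational function. We do so by taking the residue at $\sigma=-i-\frac12$.

Only the term $k=i$ of $S_\sigma$ contributes to this residue. It enters linearly, with the factor $e_+=-(2n-3)(i+1)/(2i+1)\ne0$. So the residue of $g$ is a non zero multiple of $y_2^{n-1-i}\nu_{2i}$. By Lagrange inversion, $\nu_{2i}$ is the coefficient of $x^{2i}$ in
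\[
\Big(1+\frac{y_3}{3y_2}x+\frac{y_4}{12y_2}x^2+\dots\Big)^{-i-1/2}.
\]
Put $N=n-1-3i\le-2$. Up to non zero constant factors, the residue of $g$ is
\begin{multline*}
y_2^N\Big(y_3^{2i}-\frac{3i(2i-1)}{6i-1}\,y_2y_3^{2i-2}y_4+O(y_2^2)\Big)\\
=2^{N+2i}\,t^N\Big(1+\Big(N+6i-\frac{9i(2i-1)}{6i-1}\Big)t+O(t^2)\Big).
\end{multline*}
If $N$ is even, the even part of this series has a pole of order $-N$. If $N$ is odd, then $N+1\le-2$. The coefficient of $t^{N+1}$ is then not zero, because $6i-1\ge5$ is coprime to $9i(2i-1)$. In both cases $\mathcal R(h)$ has a pole. \qed

\end{document}
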